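\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Line segments, arithmetic progressions and Plus space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study measures carried by finitely many line segments in the plane, not all parallel, with arbitrary lengths, positions and densities. We prove that every spectrum of such a measure is a finite union of arithmetic progressions. It lies on at most $n$ lines, where $n$ is the smallest number of segments in any direction that occurs, and this bound is sharp. This extends the two-segment theorems of Lu, of Kolountzakis, Shi, Wu, and of Wu to any number of segments. As applications, we reduce spectrality to dimension one when $n=1$, and we classify all the spectral measures with connected support. We also show that the Plus space, which has no orthogonal basis of exponentials, has a Riesz basis of exponentials.
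\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral measures on line segments}
Write $e(t)=e^{2\pi\ii t}$ and $e_\lambda(p)=e(\lambda\cdot p)$. A Borel probability measure $\rho$ on $\R^d$ is a \emph{spectral measure}, with \emph{spectrum} $\Lambda$, if $E(\Lambda)=\{e_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\rho)$. A set is \emph{spectral} if its normalized Lebesgue measure is. Fuglede \cite{Fug74} conjectured that the spectral sets are exactly the translational tiles. {\L}aba \cite{Lab01} proved this for unions of two intervals, and spectra of bounded subsets of $\R$ are known to be periodic \cite{BM11,IK13}.

Following Lev \cite{Lev18}, Lai, Liu and Prince \cite{LLP21} studied the \emph{additive measures} $\frac12(\mu\times\delta_0+\delta_0\times\nu)$, and in particular
\[
\rho_{t_1,t_2}=\tfrac12\big(\mathcal L_{[t_1,t_1+1]}\times\delta_0+\delta_0\times\mathcal L_{[t_2,t_2+1]}\big),
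\]
where $\mathcal L_I$ is Lebesgue measure on $I$. After the work of Ai, Lu, Zhou \cite{ALZ23} and Kolountzakis, Wu \cite{KW25}, Lu settled the spectrality of this family.

\begin{thmA}[{\cite[Theorem 1.7]{Lu25}}]
The measure $\rho_{t_1,t_2}$ is spectral exactly when $t_1-t_2$ or $t_1+t_2+1$ is a nonzero integer.
\end{thmA}

Kolountzakis, Shi and Wu then treated two segments of arbitrary lengths, and Wu allowed arbitrary densities.

\begin{thmB}[\cite{KSW25,Wu26}]
If a measure has a positive integrable density on two non-parallel segments in $\R^2$, then each of its spectra lies on a line.
\end{thmB}

Much less is known for more segments. Kolountzakis and Lai \cite{KL25} showed that arc length is not spectral on a union that contains a closed polygon, or three segments leaving one point in distinct directions. In \cite{KSW25} it is shown that spectra have at most linear growth, and that some spectral unions of segments have no spectrum on a line. So Theorem B cannot hold verbatim, and we are led to ask:

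\smallskip\noindent
\textbf{(Q1): What are the spectra of a measure on an arbitrary finite union of segments in the plane?}

\begin{de}
A \emph{segment measure} is a probability measure $\rho$ that has an a.e.\ positive density $h$ with respect to arc length on a finite union $\Sigma\subset\R^2$ of compact non-degenerate segments. The \emph{segments of $\rho$} are the maximal segments in $\Sigma$. We denote their distinct directions by unit vectors $v_1,\dots,v_r$, and the number of segments parallel to $v_j$ by $n_j$. Put $n(\rho)=\min_j n_j$.
\end{de}

Our main theorem answers \textbf{(Q1)} whenever the segments are not all parallel.

\begin{thm}\label{main}
Let $\Lambda$ be a spectrum of a segment measure $\rho$ with $r\ge2$. Then $\Lambda$ is a finite union of arithmetic progressions. More precisely, there are a set $\mathfrak L$ of at most $n(\rho)$ lines and a partition
\begin{equation}\label{form}
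\Lambda=\bigcup_{\ell\in\mathfrak L}\Lambda_\ell,\qquad \Lambda_\ell=F_\ell+\Z w_\ell\subset\ell,
\end{equation}
where $F_\ell$ is a finite set of points distinct modulo $\Z w_\ell$, and $w_\ell\cdot v_j\ne0$ for all $j$. Moreover, $h$ equals a constant $h_j$ a.e.\ on the segments parallel to $v_j$, and
\begin{equation}\label{density}
h_j\sum_{\ell\in\mathfrak L}\frac{\#F_\ell}{|w_\ell\cdot v_j|}=1,\qquad j=1,\dots,r.
\end{equation}
Conversely, for such a density, every set \eqref{form} that satisfies \eqref{density} and has $E(\Lambda)$ orthogonal is a spectrum.
\end{thm}

The examples in Section 4 show that the bound $n(\rho)$ is attained for each of its values, that the lines need not be parallel, and that the hypothesis $r\ge2$ is necessary.

We give two applications. Write $\pi_w(p)=w\cdot p$. The first covers any three segments that are not all parallel, and any number of pairwise non-parallel segments.

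\begin{thm}\label{single}
Let $\rho$ be a segment measure with $r\ge2$ and $n(\rho)=1$. Then every spectrum of $\rho$ lies on a line. The measure $\rho$ is spectral if and only if some $\pi_w$ is injective outside a $\rho$-null set and maps $\rho$ to the normalized Lebesgue measure of a spectral set in $\R$.
\end{thm}

This contains Theorem B. It also contains Theorem A: for $\rho_{t_1,t_2}$ we may take $w=(1,\pm1)$, the images are two unit intervals at offset $t_1-t_2$ or $t_1+t_2+1$, and \cite{Lab01} applies.

The second application has no restriction on $r$ or $n(\rho)$. A \emph{staircase} is a polygonal arc whose successive edge vectors are alternately positive multiples of two fixed linearly independent vectors.

\begin{thm}\label{connected}
A segment measure $\rho$ with connected support $\Sigma$ is spectral if and only if some $\pi_w$ is injective on $\Sigma$ and maps $\rho$ to the normalized Lebesgue measure of an interval. In particular, normalized arc length on $\Sigma$ is spectral if and only if $\Sigma$ is a segment or a staircase.
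\end{thm}

We do not decide which finite unions of intervals are spectral in Theorem \ref{single}; that is the one-dimensional Fuglede problem. When $\Sigma$ is disconnected and $n(\rho)\ge2$, Theorem \ref{main} describes all spectra, but we have no purely geometric test for their existence.

\subsection{Riesz basis and Plus space}
By Theorem A, the \emph{Plus space} $L^2(\rho_{-1/2,-1/2})$ has no orthogonal basis of exponentials. Lai, Liu and Prince \cite{LLP21} built Riesz bases for symmetric additive measures whose component is supported away from $0$, and left the overlapping case open. Lai and Sheynis \cite{LS23} ruled out a natural family of candidates for the Plus space and recorded the following problem.

\smallskip\noindent
\textbf{(Q2): Does the Plus space have a Riesz basis of exponentials?}

\begin{thm}\label{riesz}
Let $t\in\R$, and let $\nu$ be a continuous probability measure on $\R$ such that $E(\{\beta_m\}_{m\in\Z})$ is a Riesz basis of $L^2(\nu)$. Put $\gamma_{2k}=2k-\frac13$ and $\gamma_{2k+1}=2k+\frac13$. Then
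\[
\Lambda=\{(\gamma_m,\beta_m):m\in\Z\}\cup\{(2m,\beta_m):m\in\Z\}
\]
gives a Riesz basis $E(\Lambda)$ for the measure $\frac12(\mathcal L_{[t,t+1]}\times\delta_0+\delta_0\times\nu)$.
\end{thm}

Taking $\beta_m=m$ gives a Riesz basis for every $\rho_{t_1,t_2}$, so the answer to \textbf{(Q2)} is yes.

The two-segment proofs work with explicit equations for the zeros of $\widehat\rho$. We return instead to Fuglede's commuting self-adjoint operators. Boundary values at the endpoints are used as in \cite{BM11}, and the determinantal curve of Section 3 is modelled on the theory of Liv\v sic \cite{LKMV95}. The last step, from finitely many gap lengths to periodicity, is that of \cite{IK13}, used also in \cite{KW25,Lu25}.

The rest of the paper runs as follows. In Section 2 we express the derivative in one direction through the derivative in another. This places $\Lambda$ on an algebraic curve, and in Section 3 we show that the curve is a union of lines and prove Theorem \ref{main}. Section 4 contains the proofs of Theorems \ref{single} and \ref{connected} and the examples. Theorem \ref{riesz} is proved in Section 5.

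\section{The derivative along one direction}

In this section and the next, $\Lambda$ is a spectrum of a segment measure $\rho$ with $r\ge2$. The goal here is Proposition \ref{pencil}.

Let $K_j\subset L^2(\rho)$ consist of the functions carried by the segments parallel to $v_j$, and let $P_j$ be the orthogonal projection onto $K_j$. Thus $L^2(\rho)=\bigoplus_jK_j$. Put $x_j(\lambda)=\lambda\cdot v_j$, and define self-adjoint operators by $X_je_\lambda=x_j(\lambda)e_\lambda$.

\begin{lem}\label{basic}
\textup{(i)} The density $h$ is a.e.\ constant on each segment.

\textup{(ii)} The numbers $\#\{\lambda\in\Lambda:|x_j(\lambda)-x|\le1\}$, $x\in\R$, are bounded.

\textup{(iii)} There is $\eta>0$ such that $\|(X_j-x)f\|\ge\eta\|f\|$ for all $x\in\R$ and $f\in K_j\cap\Dom X_j$.
\end{lem}

\begin{proof}
Parametrize a segment parallel to $v_j$ by arc length $s\in[0,T]$. Parseval's identity for $u/h$, extended by zero, reads
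\begin{equation}\label{parseval}
\sum_{\lambda\in\Lambda}|\widehat u(x_j(\lambda))|^2=\int_0^T\frac{|u(s)|^2}{h(s)}\,ds
\end{equation}
whenever the right side is finite. The left side does not change when $u$ is translated. Take for $u$ the indicator of a set that lies in $\{h>\varepsilon\}$ together with its translate by $t$. We obtain $h(s+t)=h(s)$ for each $t$ and a.e.\ $s$ with $s,s+t\in[0,T]$, and (i) follows from Fubini's theorem. This part is known \cite{DL14,Wu26} and also holds for $r=1$. The choice $u(s)=e(xs)$ gives (ii).

For (iii), fix $k\ne j$. The set $\Lambda$ is separated, since $\widehat\rho$ is continuous and $\widehat\rho(0)=1$. Hence there are $\varepsilon,\delta>0$ such that, on each strip $|x_j(\lambda)-x|\le\varepsilon$, the values $x_k(\lambda)$ are $\delta$-separated. Their number is bounded by (ii).

A bounded number of exponentials with $\delta$-separated frequencies has a uniform lower Riesz bound on a fixed interval. Indeed, from any sequence of such systems we can extract one along which each difference of frequencies converges or tends to infinity. The Gram matrices then tend to a block diagonal matrix whose blocks are Gram matrices of distinct exponentials, and this limit is invertible.

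Write $f=f_0+f_1$, where $f_0$ is the part of the expansion of $f$ with frequencies in the strip. Since $P_kf=0$, there is a uniform $c>0$ with
\[
c\|f_0\|\le\|P_kf_0\|=\|P_kf_1\|\le\|f_1\|\le\varepsilon^{-1}\|(X_j-x)f\|.
\]
This proves (iii).
\end{proof}

Now fix $j\ne k$. Write $K,n,x(\lambda),X$ for $K_j,n_j,x_j(\lambda),X_j$, and write $y(\lambda),Y$ for $x_k(\lambda),X_k$. Multiplying by $\sqrt h$, we identify $K$ with $\bigoplus_{i=1}^nL^2(0,T_i)$. Let
\[
W=\bigoplus_{i=1}^nH^1(0,T_i),\qquad D=\frac1{2\pi\ii}\frac d{ds}.
\]
For $f\in W$, let $f(0),f(T)\in\C^n$ be the vectors of values at the left and right endpoints. For $f,g\in W$,
\[
[f,g]:=\ip{Df}g-\ip f{Dg}=\frac{\ip{f(T)}{g(T)}-\ip{f(0)}{g(0)}}{2\pi\ii}.
\]
Put $\varphi_\lambda=P_je_\lambda$. Then $D\varphi_\lambda=x(\lambda)\varphi_\lambda$, and each component of $\varphi_\lambda$ has a constant nonzero modulus independent of $\lambda$. In particular $m:=\|\varphi_\lambda\|^2$ does not depend on $\lambda$.

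Let $A$ be the restriction of $D$ to
\[
\cD=\{f\in W:[f,\varphi_\lambda]=0\text{ for all }\lambda\in\Lambda\}.
\]
We claim that
\begin{equation}\label{domain}
\cD=\{f\in K\cap\Dom X:Xf\in K\},\qquad A=X\text{ on }\cD.
\end{equation}
For $f\in W$ we have $[f,\varphi_\lambda]=\ip{Df}{e_\lambda}-x(\lambda)\ip f{e_\lambda}$, which gives $Xf=Df$ on $\cD$. Conversely, if $f$ and $Xf$ lie in $K$, then $\ip{Xf}g=\ip f{Dg}$ for all test functions $g$ on the open intervals. Hence $f\in W$ and $Df=Xf$, so $f\in\cD$.

Thus $A$ is a densely defined closed symmetric operator in $K$. It has no real eigenvalue, by Lemma \ref{basic}(iii). Its adjoint $A^*$ is the restriction of $D$ to $\{g\in W:[f,g]=0\text{ for all }f\in\cD\}$.

Part (i) of the next lemma extends \cite[Lemma 5.1]{KW25}. Part (ii) uses the fact that we are in the plane.

\begin{lem}\label{invariant}
\textup{(i)} There is $C$ such that $|\lambda|\le C(1+|x(\lambda)|)$ on $\Lambda$.

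\textup{(ii)} The operator $Y$ maps $\cD$ into $K$, boundedly for the norm of $W$. If $f\in\Dom A^2$, then $Yf\in\cD$ and $AYf=YAf$.
\end{lem}

\begin{proof}
(i) Otherwise there are $\lambda_\nu\in\Lambda$ with $1+|x(\lambda_\nu)|=o(|\lambda_\nu|)$. Then $|x_i(\lambda_\nu)|$ is comparable to $|\lambda_\nu|$ for $i\ne j$. For fixed $\mu\in\Lambda$ and large $\nu$, orthogonality gives
\[
\ip{\varphi_{\lambda_\nu}}{\varphi_\mu}=-\sum_{i\ne j}\ip{P_ie_{\lambda_\nu}}{e_\mu}=O(|\lambda_\nu|^{-1}).
\]
Hence $[\varphi_{\lambda_\nu},\varphi_\mu]=(x(\lambda_\nu)-x(\mu))\ip{\varphi_{\lambda_\nu}}{\varphi_\mu}\to0$.

Pass to a subsequence along which the boundary values of $\varphi_{\lambda_\nu}$ converge. The limiting values satisfy the conditions that define $\cD$. Choose $\chi_\nu\to1$, affine on each interval, so that $f_\nu=\chi_\nu\varphi_{\lambda_\nu}$ has exactly these boundary values. Then $f_\nu\in\cD$ and $\|f_\nu\|^2\to m$, while
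\[
(A-x(\lambda_\nu))f_\nu=(D\chi_\nu)\varphi_{\lambda_\nu}\to0.
\]
This contradicts Lemma \ref{basic}(iii).

(ii) By (i), applied to every direction, all the $X_i$ have the same domain and equivalent graph norms. Let $f\in\cD$ and $i\ne j$, and let $g$ be a test function on the open segments parallel to $v_i$. By \eqref{domain} for the directions $j$ and $i$, we have $\ip{Xf}g=0$ and $\ip{X_if}g=\ip f{X_ig}=0$. Since $v_k$ is a linear combination of $v_j$ and $v_i$, it follows that $Yf\perp K_i$. Thus $Yf\in K$.

If $f\in\Dom A^2$, then $f\in\Dom X^2$. So $Yf\in\Dom X$ and $XYf=YAf\in K$, and \eqref{domain} applies.
\end{proof}

We say that a bounded operator $c$ on $K$ \emph{commutes with $A$} if $c\cD\subset\cD$ and $Ac=cA$ on $\cD$.

\begin{prop}\label{pencil}
There are bounded self-adjoint operators $a,b$ on $K$ that commute with $A$ and satisfy $Y=aA+b$ on $\cD$.
\end{prop}

\begin{proof}
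\emph{Step 1. An isometry.} We use the outgoing representation familiar from Lax--Phillips scattering theory. Since $A$ is symmetric, $|f(0)|=|f(T)|$ on $\cD$. Hence there are a subspace $Z\subset\C^n$ and a matrix $B$, isometric on $Z$ and zero on $Z^\perp$, such that
\[
\cD=\{f\in W:f(T)\in Z,\ f(0)=Bf(T)\}.
\]
Let $G$ be the restriction of $D$ to $\{f\in W:f(0)=Bf(T)\}$. Then $A\subset G\subset A^*$. The operator $-2\pi\ii G=-d/ds$ generates a contraction semigroup $V_t$, which moves functions to the right at unit speed and feeds the outgoing values back in through $B$. Let $R$ be the orthogonal projection onto $Z^\perp$, and put $(Of)(t)=R\,(V_tf)(T)$ for $f\in\Dom G$. Differentiating $\|V_tf\|^2$ gives
\[
\|V_tf\|^2+\int_0^t|(Of)(t')|^2\,dt'=\|f\|^2.
\]

The operator $G$ has compact resolvent. An eigenvector with real eigenvalue would have $|f(0)|=|f(T)|$ and would therefore lie in $\cD$, which is impossible. A bounded $C_0$-semigroup whose generator has no spectrum on the imaginary axis tends strongly to zero \cite{AB88}. So $V_t\to0$ strongly, and $O$ extends to an isometry $K\to L^2(\R_+;Z^\perp)$.

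For $f\in\Dom G$ we have $V_tf\to0$ in $W$, and $Of\in H^1(\R_+)$ with $(Of)'=-2\pi\ii\,OGf$. Also $(Of)(0)=0$ if and only if $f\in\cD$. Finally, following the motion shows that, on a bounded time interval, $Of$ is a finite sum
\begin{equation}\label{output}
(Of)(t)=\sum_{i,L}f_i(L-t)\,u_{i,L}.
\end{equation}
Here $f_i$ is extended by zero, each $L$ is a sum of lengths from $T_1,\dots,T_n$ with repetitions allowed, and the vectors $u_{i,L}$ do not depend on $f$.

\emph{Step 2. A polynomial formula.} Let $J$ be a bounded projection of $W$ onto $\cD$, and define a bounded form on $W$ by
\[
\Phi(f,g)=\ip{YJf}g+\ip f{YJg}-\ip{YJf}{Jg}.
\]
It equals $\ip{Yf}g$ if $f\in\cD$, and $\ip f{Yg}$ if $g\in\cD$. On $\Dom G^2$ put $\Psi(f,g)=\Phi(Gf,g)-\Phi(f,Gg)$. By Lemma \ref{invariant}(ii) and $G\subset A^*$, the form $\Psi$ vanishes as soon as one argument lies in $\Dom A^2$. This subspace is the kernel of the map $f\mapsto((Of)(0),(OGf)(0))$. So there are matrices $C_{pq}$ with
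\[
\Psi(f,g)=\sum_{p,q\in\{0,1\}}\ip{C_{pq}(OG^pf)(0)}{(OG^qg)(0)}.
\]
Since $\frac d{dt}\Phi(V_tf,V_tg)=-2\pi\ii\,\Psi(V_tf,V_tg)$, integration over $\R_+$ gives
\[
\Phi(f,g)=2\pi\ii\sum_{p,q\in\{0,1\}}\ip{C_{pq}OG^pf}{OG^qg}_{L^2(\R_+)}.
\]
For $f,g\in\Dom A^2$ we integrate by parts in the terms with $q=1$, using $(Og)(0)=0$. The result is
\begin{equation}\label{quadratic}
Y=c_2A^2+aA+b\quad\text{on }\Dom A^2,
\end{equation}
where each of $c_2,a,b$ has the form $O^*CO$ with a constant matrix $C$.

\emph{Step 3. High frequencies.} By simultaneous approximation, choose $\xi_\nu\to+\infty$ with $e(\xi_\nu T_i)\to1$ for all $i$. Let $M_\nu$ be multiplication by $e(\xi_\nu s+\theta_\nu(s))$. Here $\theta_\nu$ is real and smooth on each interval, is constant near each endpoint, tends to $0$ in $C^2$, and is chosen so that the multiplier equals $1$ at all endpoints. Then $M_\nu$ is unitary, it preserves $\cD$, $\Dom A^2$ and $\Dom A^*$, and
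\[
M_\nu^{-1}DM_\nu=D+\xi_\nu+\theta_\nu'.
\]
By \eqref{output}, $e(\xi_\nu t)(OM_\nu f)(t)\to(Of)(t)$ in $L^2$ of every bounded interval. All these functions have norm $\|f\|$, so the convergence holds in $L^2(\R_+)$. Consequently, for $c=O^*CO$,
\begin{equation}\label{limit}
\ip{cM_\nu f_\nu}{M_\nu g_\nu}\to\ip{cf}g\quad\text{whenever }f_\nu\to f,\ g_\nu\to g\text{ in }K.
\end{equation}

For $f\in\Dom A^2$, \eqref{quadratic} and \eqref{limit} give $\xi_\nu^{-2}\ip{YM_\nu f}{M_\nu g}\to\ip{c_2f}g$. But $\|YM_\nu f\|=O(\xi_\nu)$, so $c_2=0$. The smooth functions in $\cD$ that are constant near the endpoints lie in $\Dom A^2$ and are $W$-dense in $\cD$. Hence $Y=aA+b$ on $\cD$. Now $\xi_\nu^{-1}\ip{YM_\nu f}{M_\nu g}\to\ip{af}g$ for $f,g\in\cD$, so $a$ is self-adjoint.

Let $f\in\Dom A^2$ and $g\in\Dom A^*$. Lemma \ref{invariant}(ii) gives
\[
\ip{Y(A-\xi_\nu)M_\nu f}{M_\nu g}=\ip{YM_\nu f}{(A^*-\xi_\nu)M_\nu g}.
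\]
We have $M_\nu^{-1}(A-\xi_\nu)M_\nu f\to Af$ in $W$, and $M_\nu^{-1}(A^*-\xi_\nu)M_\nu g\to A^*g$ in $K$. Dividing by $\xi_\nu$ and using \eqref{limit}, we get $\ip{aAf}g=\ip{af}{A^*g}$. Thus $af\in\cD$ and $Aaf=aAf$. By density and the closedness of $A$, the operator $a$ commutes with $A$.

It follows that $aA$ is symmetric on $\cD$, so $b$ is self-adjoint. For $f\in\Dom A^2$ we have $bf=Yf-aAf\in\cD$ and $Abf=bAf$. By density again, $b$ commutes with $A$.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section we first place $\Lambda$ on an algebraic curve. We then compute the density of $\Lambda$ on each branch in two coordinates, and deduce that the curve is a union of lines.

Let $\cA$ be the unital $*$-algebra generated by $a$ and $b$. For $x\in\R$ put $N_x=\ker(A^*-x)$. Its elements are multiples of $e(xs)$ on each interval. Hence $\dim N_x\le n$, and
\begin{equation}\label{decay}
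|\ip\psi{e_\mu}|\le\frac{C\|\psi\|}{1+|x-x(\mu)|},\qquad\psi\in N_x,\ \mu\in\Lambda.
\end{equation}
Every element of $\cA$ commutes with $A$, and so does its adjoint. Therefore $\cA$ preserves $N_x$. Note that $\varphi_\lambda\in N_{x(\lambda)}$. Pairing $Yf=aAf+bf$ with $e_\lambda$, for $f\in\cD$, gives
\begin{equation}\label{eigen}
(x(\lambda)a+b)\varphi_\lambda=y(\lambda)\varphi_\lambda,\qquad\lambda\in\Lambda.
\end{equation}

\begin{lem}\label{faithful}
For each $x\in\R$, the algebra $\cA$ acts faithfully on $N_x$.
\end{lem}

\begin{proof}
By Lemma \ref{basic}(iii), $A-x$ has closed range $N_x^\perp$. Its inverse on that range is compact, because $W$ embeds compactly in $K$. Suppose that $cN_x=0$, and let $K'=\overline{c^*K}\subset N_x^\perp$. The orthogonal projection onto $K'$ is a strong limit of polynomials in $c^*c$, so it commutes with $A$. Hence $(A-x)^{-1}$ restricts to a compact injective self-adjoint operator on $K'$. If $K'\ne0$, an eigenvector of this operator gives a real eigenvalue of $A$. So $K'=0$ and $c=0$.
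\end{proof}

Thus $\cA$ is a finite-dimensional $C^*$-algebra. The polynomial
\[
\Delta(x,y)=\det\big((y-xa-b)|_{N_0}\big)
\]
is monic in $y$ and has total degree at most $n$. For real $x$ its roots are the eigenvalues of $xa+b$, so they are real. By \eqref{eigen}, $\Delta$ vanishes on $\Lambda$ in the coordinates $(x,y)$.

Next we introduce a trace of Dixmier type. Let $\operatorname{Lim}$ denote the limit along a fixed free ultrafilter on $\varepsilon=1,\frac12,\frac13,\dots$. Put $\omega_\lambda=(1+x(\lambda))^{-1-\varepsilon}$ if $x(\lambda)>0$, and $\omega_\lambda=0$ otherwise. For $\Gamma\subset\Lambda$ and $c\in\cA$ define
\[
d_x(\Gamma)=\operatorname{Lim}\,\varepsilon\sum_{\lambda\in\Gamma}\omega_\lambda,\qquad
\tau(c)=\operatorname{Lim}\,\varepsilon\sum_{\lambda\in\Lambda}\omega_\lambda\ip{c\varphi_\lambda}{\varphi_\lambda}.
\]
Both are finite by Lemma \ref{basic}(ii), and neither is affected by finitely many terms. Define $d_y$ in the same way, with $y(\lambda)$ in place of $x(\lambda)$.

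\begin{lem}\label{trace}
The functional $\tau$ is a trace on $\cA$. There is $L>0$ such that every nonzero orthogonal projection $\Pi\in\cA$ satisfies
\begin{equation}\label{window}
\sum_{|x(\lambda)-x|\le L}\|\Pi\varphi_\lambda\|^2\ge\tfrac12\qquad\text{for all }x\in\R.
\end{equation}
In particular $\tau(\Pi)>0$.
\end{lem}

\begin{proof}
Put $c_{\lambda\mu}=\ip{c\varphi_\lambda}{\varphi_\mu}$. By Parseval's identity,
\[
\sum_\lambda\omega_\lambda\big(\|c\varphi_\lambda\|^2-\|c^*\varphi_\lambda\|^2\big)=\sum_{\lambda,\mu}(\omega_\lambda-\omega_\mu)|c_{\lambda\mu}|^2.
\]
With $x=x(\lambda)$ and $x'=x(\mu)$, we have
\[
|\omega_\lambda-\omega_\mu|\le\frac{2(1+|x-x'|)}{(1+|x|)(1+|x'|)},\qquad |c_{\lambda\mu}|\le\frac C{1+|x-x'|},
\]
the second bound coming from \eqref{decay}. By Lemma \ref{basic}(ii), the double sum is bounded uniformly in $\varepsilon$. Hence $\tau(c^*c)=\tau(cc^*)$, and $\tau$ is a trace by polarization.

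By Lemma \ref{faithful}, there is a unit vector $\psi\in\Pi N_x$. It satisfies $|\ip\psi{e_\lambda}|\le\|\Pi\varphi_\lambda\|$. By \eqref{decay} and Lemma \ref{basic}(ii), the terms with $|x(\lambda)-x|>L$ contribute at most $\frac12$ to $\sum_\lambda|\ip\psi{e_\lambda}|^2=1$ when $L$ is large. This gives \eqref{window}.
\end{proof}

Let $q$ be an irreducible factor of $\Delta$ over $\C$, monic in $y$. For large real $x$, its roots $y_1(x)<\dots<y_d(x)$ are algebraic functions that meet no other root of $\Delta$. They lie within $\|b\|$ of the spectrum of $xa$, so
\[
y_i(x)=\alpha_ix+O(1)\qquad(x\to+\infty)
\]
for some real $\alpha_i$. Let $\Gamma_i$ be the set of $\lambda\in\Lambda$ with $x(\lambda)$ large and positive and $y(\lambda)=y_i(x(\lambda))$.

\begin{lem}\label{branches}
The number $d_x(\Gamma_i)$ is positive and independent of $i$.
\end{lem}

\begin{proof}
Let $\Pi_i(x)\in\cA$ be the spectral projection of $xa+b$ for the eigenvalue $y_i(x)$. By the Lagrange interpolation formula, its coordinates in $\cA$ are algebraic functions of $x$. They are bounded, so $\Pi_i(x)$ converges to a nonzero projection $\Pi_i$ as $x\to+\infty$. By \eqref{eigen}, when $x(\lambda)$ is large, $\Pi_i(x(\lambda))\varphi_\lambda$ equals $\varphi_\lambda$ if $\lambda\in\Gamma_i$ and $0$ otherwise. Therefore
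\[
m\,d_x(\Gamma_i)=\tau(\Pi_i)>0.
\]

The trace $\tau$ is a linear combination of the functionals $\operatorname{Tr}\sigma(\cdot)$, where $\sigma$ runs over the irreducible representations of $\cA$. Now $\operatorname{Tr}\sigma(\Pi_i(x))$ is the multiplicity of $y_i(x)$ as a root of $\det\sigma(y-xa-b)$. For large $x$ this is the exponent of $q$ in that polynomial, which does not depend on $i$.
\end{proof}

\begin{prop}\label{linear}
Every irreducible factor $q$ of $\Delta$ is linear, and its zero set contains infinitely many points of $\Lambda$.
\end{prop}

\begin{proof}
Each $\Gamma_i$ is infinite by Lemma \ref{branches}. Hence $\alpha_i\ne0$, by Lemma \ref{invariant}(i) for the direction $k$. Exchanging $j$ and $k$, we get a second polynomial $\Delta'$ that vanishes on $\Lambda$ and has only real roots $x$ for each real $y$. By B\'ezout's theorem, $q$ divides $\Delta'$. So at every complex point of the curve $q=0$, $x$ is real if and only if $y$ is real.

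We first show that the $\alpha_i$ have the same sign. For non-real $x$, let $q_+(x,y)$ be the product of the factors $y-\zeta$ over the roots $\zeta$ of $q(x,\cdot)$ with $\im\zeta/\im x>0$. No root crosses $\R$ while $x$ stays in an open half-plane, so the coefficients of $q_+$ are holomorphic on $\C\setminus\R$.

Near a real point where the roots are simple, each root is holomorphic and satisfies $\zeta(\bar x)=\overline{\zeta(x)}$. Hence $\im\zeta/\im x$ has the same sign on both sides of $\R$. So the coefficients of $q_+$ extend across $\R$ except at finitely many points. They are $O((1+|x|)^d)$, so they are polynomials. The same holds for $q/q_+$, and irreducibility gives $q_+=q$ or $q_+=1$. Accordingly, the $y_i$ are all increasing or all decreasing. Replacing $v_k$ by $-v_k$ if necessary, we may assume that all $\alpha_i>0$.

The graphs of the $y_i$ are now also branches of $q=0$ over large positive $y$. Lemma \ref{branches}, with $j$ and $k$ exchanged, shows that $d_y(\Gamma_i)$ is independent of $i$. Since $y(\lambda)/x(\lambda)\to\alpha_i$ on $\Gamma_i$, we have
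\[
d_x(\Gamma_i)=\alpha_i\,d_y(\Gamma_i).
\]
Hence all the $\alpha_i$ have a common value $\alpha$. The coefficients of $u\mapsto q(x,\alpha x+u)$ are then polynomials in $x$ that stay bounded as $x\to+\infty$, so they are constant. Thus $q$ is a polynomial in $y-\alpha x$. Being irreducible, it is linear.
\end{proof}

We need one more known result.

\begin{thmC}[\cite{IK13}; see {\cite[Theorem 5.1]{KL16}}]
Let $\Gamma=\{\gamma_k\}_{k\in\Z}\subset\R$ be an increasing sequence whose gaps $\gamma_{k+1}-\gamma_k$ take finitely many values. If the distribution $\sum_{\gamma\in\Gamma}e(\gamma t)$ vanishes on a nonempty open interval, then $\Gamma$ is periodic.
\end{thmC}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $\mathfrak L$ be the set of lines that contain infinitely many points of $\Lambda$. By Proposition \ref{linear}, these lines are exactly the components of $\Delta=0$. So they cover $\Lambda$, there are at most $n_j$ of them, and each is the graph of an affine function $y_\ell(x)$. This holds for every $j$. Hence $\#\mathfrak L\le n(\rho)$, and no line of $\mathfrak L$ is perpendicular to any $v_j$.

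The rational function
\[
\Pi_\ell(x)=\prod_{\ell'\ne\ell}\frac{xa+b-y_{\ell'}(x)}{y_\ell(x)-y_{\ell'}(x)}
\]
can have poles only on $\R$, and it is a nonzero orthogonal projection for all but finitely many real $x$. So it has no poles and is constant, say $\Pi_\ell$. (This is a case of the Motzkin--Taussky theorem \cite{MT52}.) We have $\sum_\ell\Pi_\ell=I$ and $xa+b=\sum_\ell y_\ell(x)\Pi_\ell$. By \eqref{eigen}, $\Pi_\ell\varphi_\lambda=0$ unless $\lambda\in\ell$.

Let $Q_\ell$ be the direct sum of these projections over the $r$ directions. The $Q_\ell$ are orthogonal projections on $L^2(\rho)$ with sum $I$. They commute with every $P_j$, and $Q_\ell e_\lambda=0$ unless $\lambda\in\ell$. For $\lambda\ne\mu$, the number $\ip{Q_\ell e_\lambda}{e_\mu}$ can therefore be nonzero only for the line through $\lambda$ and $\mu$. These numbers have sum zero, so they all vanish. Thus $Q_\ell$ is the projection onto the closed span of $E(\Lambda_\ell)$ for a subset $\Lambda_\ell\subset\ell$, and the sets $\Lambda_\ell$ partition $\Lambda$.

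Fix $\ell$. After translating $\Lambda$, we may write $\Lambda_\ell=\Gamma w$ with $\Gamma\subset\R$ and $w\ne0$. By \eqref{window}, $\Gamma$ meets every interval of some fixed length. Its gaps are thus bounded, and they are zeros of the nonzero entire function $t\mapsto\widehat\rho(tw)$. So they take finitely many values.

Put $\kappa(t)=\sum_{\gamma\in\Gamma}e(\gamma t)$. Let $f,g$ be test functions on non-parallel segments $S,S'$, and let $f_w,g_w$ be the densities of the images of $f\rho,g\rho$ under $\pi_w$. Since $Q_\ell$ commutes with the $P_j$,
\[
0=\ip{Q_\ell f}g=\sum_{\gamma\in\Gamma}\widehat{f_w}(\gamma)\overline{\widehat{g_w}(\gamma)}.
\]
Here $f_w$ and $g_w$ are arbitrary test functions in the interiors of $\pi_w(S)$ and $\pi_w(S')$. Letting $f_w$ approach a point mass, we obtain
\begin{equation}\label{gap}
\kappa=0\text{ on the interior of }\pi_w(S')-\pi_w(S)\qquad\text{whenever }S\nparallel S'.
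\end{equation}
(The vanishing on such difference sets is also the starting point of \cite{KL25}.) By Theorem C, $\Gamma$ is periodic. This proves \eqref{form}.

Finally, let $\Lambda$ have the form \eqref{form}, and let $u$ be supported in an interval shorter than every $|w_\ell\cdot v_j|^{-1}$. By Parseval's identity for Fourier series, the left side of \eqref{parseval} equals $\|u\|_2^2\sum_\ell\#F_\ell/|w_\ell\cdot v_j|$. If $\Lambda$ is a spectrum, this shows that $h$ depends only on the direction and gives \eqref{density}. Conversely, if \eqref{density} holds and $E(\Lambda)$ is orthogonal, then every function carried by a short piece of a segment satisfies Parseval's identity. It therefore lies in the closed span of $E(\Lambda)$, and such functions span $L^2(\rho)$.
\end{proof}

\section{Proof of Theorems \ref{single} and \ref{connected}}

In this section we derive the two spectrality criteria and show that Theorem \ref{main} is sharp. The passage between line spectra and projections is that of \cite{KW25}.

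\begin{proof}[\textbf{Proof of Theorem \ref{single}}]
By Theorem \ref{main}, every spectrum is a translate of a set $(F+\Z)w$, with $F\subset[0,1)$ finite and $w\cdot v_j\ne0$ for all $j$. Then every element of $L^2(\rho)$ is a function of $\pi_w$. Applying this to the indicators of the segments, we see that their images overlap in null sets only. So $\pi_w$ is injective outside a null set. The image of $\rho$ has density $h_j/|w\cdot v_j|$ on the image of a segment parallel to $v_j$, and this equals $1/\#F$ by \eqref{density}. Hence $\pi_w(\Sigma)$ is a spectral set, with spectrum $F+\Z$.

Conversely, under the stated condition, composition with $\pi_w$ is a unitary map onto $L^2(\rho)$. It sends $e_\gamma$ to $e_{\gamma w}$, so $\rho$ is spectral.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{connected}}]
Sufficiency follows as in the last proof, and the case $r=1$ follows from Lemma \ref{basic}(i). Let $r\ge2$ and let $\Lambda$ be a spectrum. Fix $\ell\in\mathfrak L$, put $w=w_\ell$, and translate $\Lambda$ so that $\Lambda_\ell=(F+\Z)w$ with $F\subset[0,1)$. By Poisson summation,
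\[
\kappa=\sum_{k\in\Z}\kappa_k\delta_k,\qquad\kappa_k=\sum_{\gamma\in F}e(\gamma k),\qquad\kappa_0=\#F_\ell>0.
\]

Cut the segments at their intersection points to make $\Sigma$ a connected graph. Suppose that $\pi_w$ sends two edges at a vertex $p$ to the same side of $\pi_w(p)$. These edges are not parallel and their images overlap, so \eqref{gap} gives $\kappa_0=0$, which is false. Hence each vertex has degree at most two, and $\pi_w$ is strictly monotone through it. So $\Sigma$ is a polygonal arc and $\pi_w$ is injective on it. Orient this arc once and for all, and choose the signs of the $w_\ell$ so that every $\pi_{w_\ell}$ increases along it.

Let $[s_0,s_1]=\pi_w(\Sigma)$, and let $g^\ell$ be the density of the image of $\rho$, extended by zero. It equals $g_j^\ell=h_j/|w_\ell\cdot v_j|$ on the images of the segments parallel to $v_j$. By \eqref{density},
\begin{equation}\label{sum}
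\sum_{\ell\in\mathfrak L}\#F_\ell\;g_j^\ell=1\qquad\text{for every }j.
\end{equation}
In the coordinate $s=\pi_w(p)$ we have $(Q_\ell f)(s)=\sum_k\kappa_k(fg^\ell)(s-k)$. Apply $\|Q_\ell f\|^2=\ip{Q_\ell f}f$ to all $f$ supported in intervals of length less than $1$. This gives
\begin{equation}\label{tiling}
\sum_{k\in\Z}|\kappa_k|^2g^\ell(s+k)=\kappa_0\qquad\text{for a.e.\ }s\in[s_0,s_1].
\end{equation}

Let $s$ be the image of a corner at which the direction changes from $v_i$ to $v_j$, and suppose that $\kappa_k\ne0$. By \eqref{gap}, the segment just to the left of $s+k$, if there is one, is parallel to $v_i$. Likewise the segment just to the right, if there is one, is parallel to $v_j$. So the jump of $g^\ell$ at $s+k$ is
\[
g_j^\ell-g_i^\ell\ \text{ if }s_0<s+k<s_1,\qquad g_j^\ell\ \text{ if }s+k=s_0,\qquad-g_i^\ell\ \text{ if }s+k=s_1,
\]
and it is zero otherwise. By \eqref{tiling}, these jumps have sum zero when weighted by $|\kappa_k|^2$. If $g_j^\ell<g_i^\ell$, the term $k=0$ is negative, and only a term with $s+k=s_0$ can be positive. In that case the first segment of the arc is therefore parallel to $v_j$.

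Suppose now that some $g^\ell$ is not constant on its support. Take the first corner at which any of the $g^\ell$ jumps, say from direction $v_i$ to $v_j$. By \eqref{sum}, $g_j^\ell<g_i^\ell$ for at least one $\ell$. So the first segment is parallel to $v_j$. But $g^\ell$ has no earlier jump, which forces $g_i^\ell=g_j^\ell$, a contradiction. This proves the criterion.

For arc length, the criterion says that $w\cdot u$ is the same positive number for all oriented unit edge vectors $u$. At most two unit vectors satisfy this, so $\Sigma$ is a segment or a staircase. Conversely, for a staircase with unit edge vectors $u_1,u_2$, take $w=u_1+u_2$.
\end{proof}

The first two examples use a variant of the product construction in \cite{KSW25}. Suppose that $\rho_{t_1,t_2}$ has spectra $\Lambda^{(0)},\dots,\Lambda^{(n-1)}$ contained in $p_1^{-1}\Z\times p_2^{-1}\Z$, where $|p_1|,|p_2|>1$. Let $\rho$ be normalized arc length on
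\[
\bigcup_{i=0}^{n-1}\Big(\big([t_1,t_1+1]+ip_1\big)\times\{0\}\Big)\cup\Big(\{0\}\times\big([t_2,t_2+1]+ip_2\big)\Big),
\]
and put $\xi=(\frac1{np_1},\frac1{np_2})$. Identify $L^2(\rho)$ with $L^2(\rho_{t_1,t_2})\otimes\C^n$, using normalized counting measure on the second factor. For $\lambda\in\Lambda^{(k)}$, the function $e_{\lambda+k\xi}$ becomes $e_{\lambda+k\xi}\otimes(e(ik/n))_i$. So $\bigcup_k(\Lambda^{(k)}+k\xi)$ is a spectrum of $\rho$.

\begin{ex}
Take $(t_1,t_2)=(0,-1)$, $(p_1,p_2)=(-2,4)$ and $\Lambda^{(k)}=\Z(\frac12,\frac12)$ for all $k$. Then $n(\rho)=n$, and the spectrum occupies exactly $n$ lines.

For $n=2$ no spectrum lies on a line. Indeed, by the proof of Theorem \ref{single}, the direction would be $w=(1,\pm1)$. For $w=(1,-1)$ two images overlap. For $w=(1,1)$ the image is $[-2,1]\cup[3,4]$, which does not tile and so is not spectral \cite{Lab01}. Thus Theorem \ref{single} fails for $n(\rho)=2$.
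\end{ex}

\begin{ex}
Take $(t_1,t_2)=(0,1)$, $n=2$, $p_1=p_2=4$, and
\[
\Lambda^{(0)}=\Z(\tfrac12,\tfrac12),\qquad\Lambda^{(1)}=(\Z+\{0,\tfrac14\})(1,-1).
\]
The resulting spectrum lies on two perpendicular lines and has no period.
\end{ex}

\begin{ex}
For any real numbers $y_k$, the set $\{(k,y_k),(k,y_k+\frac12):k\in\Z\}$ is a spectrum of normalized arc length on $[0,1]\times\{0,1\}$. So Theorem \ref{main} fails for $r=1$. It also fails in $\R^3$: Wu \cite{Wu26} gives two skew segments with the spectrum $\{(\frac k2,\frac k2,\frac k2+k^2):k\in\Z\}$.
\end{ex}

\section{Proof of Theorem \ref{riesz}}

The idea is that each $\beta_m$ is used twice, so that subtracting two coefficients removes the vertical component.

\begin{proof}[\textbf{Proof of Theorem \ref{riesz}}]
For $f\in L^2([t,t+1])$ and $g\in L^2(\nu)$, put
\[
U_0f=\big(\widehat f(2m)\big)_m,\qquad U_1f=\big(\widehat f(\gamma_m)\big)_m,\qquad U_2g=\big(\ip g{e_{\beta_m}}\big)_m.
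\]
By hypothesis, $U_2$ is an isomorphism onto $\ell^2(\Z)$.

On $I=[t,t+\frac12]$ let $f_1(s)=f(s)$ and $f_2(s)=f(s+\frac12)$. Then
\[
\widehat f(2k+\delta)=\int_Ie(-2ks)\,e(-\delta s)\big(f_1(s)+e(-\delta/2)f_2(s)\big)\,ds,
\]
and $\{\sqrt2\,e(2ks)\}_{k\in\Z}$ is an orthonormal basis of $L^2(I)$. Taking $\delta=\pm\frac13$ and using $e(\frac16)\ne e(-\frac16)$, we see that $U_1$ is an isomorphism onto $\ell^2(\Z)$. Moreover,
\[
\|U_1f\|^2=\frac12\int_I\Big(\frac32|f_1+f_2|^2+\frac12|f_1-f_2|^2\Big),\qquad\|U_0f\|^2=\frac12\int_I|f_1+f_2|^2.
\]
Hence $\|U_0U_1^{-1}\|\le\sqrt{2/3}<1$, and $U_1-U_0$ is an isomorphism onto $\ell^2(\Z)$.

The coefficient map of $E(\Lambda)$ is
\[
(f,g)\longmapsto\tfrac12\big(U_1f+U_2g,\ U_0f+U_2g\big).
\]
Subtracting the second entry from the first makes this map triangular, with invertible diagonal entries $\frac12(U_1-U_0)$ and $\frac12U_2$. So it is an isomorphism onto $\ell^2(\Lambda)$, which means that $E(\Lambda)$ is a Riesz basis.
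\end{proof}

\end{document}
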